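\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Upper bounds for the solution of the homogeneous $2D$ Boltzmann equation
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_t$ be the solution of the homogeneous $2D$ Boltzmann equation with hard
potential and without cutoff, starting from a probability measure which has an
exponential moment and is not a Dirac mass. Using Malliavin calculus, Bally
proved for very hard potentials that $f_t(v)\le Ct^{-\eta}e^{-|v|^{\lambda'}}$,
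together with weighted Sobolev and H\"older estimates. We give a short proof of
these results, which consists in looking at the equation at a point where a
derivative of the solution is maximal. It covers derivatives of every order and
all $\gamma\in(0,1]$, $\nu\in(0,1)$, and it gives smaller powers of $1/t$.
\end{abstract}

\section{Introduction and main results}

We identify $\R^2$ with $\mathbb{C}$, write $x\cdot y$ for the Euclidean scalar
product, and put $\jb{v}=(1+|v|^2)^{1/2}$. The subject of this note is the equation
\begin{equation}\label{B}
\partial_tf_t(v)=\int_{\R^2}dw\int_{-\pi/2}^{\pi/2}d\theta\,|v-w|^\gamma b(\theta)
\big(f_t(v')f_t(w')-f_t(v)f_t(w)\big),
\end{equation}
where
\[
v'=\frac{v+w}2+e^{i\theta}\,\frac{v-w}2,\qquad
w'=\frac{v+w}2-e^{i\theta}\,\frac{v-w}2 .
\]
We assume that $\gamma\in(0,1]$ and that, for some $\nu\in(0,1)$ and $0<c<C$,
\begin{equation}\label{Hb}
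c|\theta|^{-1-\nu}\le b(\theta)\le C|\theta|^{-1-\nu}.
\end{equation}
As in \cite{BF}, a weak solution is a family of probability measures with
constant momentum and constant finite energy such that, for every Lipschitz
function $\psi$,
\begin{equation}\label{weak}
\frac d{dt}\int\psi\,df_t=\iiint|v-w|^\gamma b(\theta)\,
[\psi(v')-\psi(v)]\,d\theta\,f_t(dv)f_t(dw).
\end{equation}
The initial law $f_0$ is not a Dirac mass, and
$\int e^{|v|^\lambda}f_0(dv)<\infty$ for some $\lambda\in(\gamma,2)$. We work
under the same two standing facts as Bally \cite{Ba}:
\begin{itemize}
\item[(U)] there is exactly one weak solution $(f_t)_{t\ge0}$ starting from $f_0$;
\item[(E)] $\sup_{t\le T}\int e^{|v|^{\lambda'}}f_t(dv)<\infty$ for all $T>0$ and
$0<\lambda'<\lambda$.
\end{itemize}
They are due to Fournier and Mouhot \cite[Corollary 2.3 and Lemma 4.1]{FM}; see
also \cite[Theorem 1.2]{BF}. In these two references $b$ is in addition a
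nondecreasing convex $C^1$ function of $\cos\theta$. Our argument uses only
\eqref{Hb}, (U) and (E).

Let us recall what is proved in \cite{Ba}. Let
$\Phi_{\lambda'}(v)=e^{\rho(|v|^{\lambda'})}$, where $\rho$ is smooth and
nondecreasing, $\rho=1$ on $[0,1]$ and $\rho(u)=u$ for $u\ge2$. Let
$\|\cdot\|_{q,p}$ be the norm of $W^{q,p}(\R^2)$. If
$\nu<\frac{\gamma}{2\gamma+1}$, then $f_t$ has a density,
$\Phi_{\lambda'}f_t\in L^p$ for a range of $p>1$, and
$f_t(\{|v|\ge R\})\le Ct^{-\kappa}e^{-R^{\lambda'}}$ for an explicit $\kappa>0$.
If $\nu<\frac\gamma{3\gamma+4}$, then $\Phi_{\lambda'}f_t\in W^{1,p}$ for a range
of $p>1$. The main estimates require $\nu<\frac\gamma{4\gamma+9}$. They are
\begin{gather}
\|\Phi_{\lambda'}f_t\|_{q,p}\le Ct^{-\eta}\qquad(q=0,1,2,\quad 1<p<p_q),\label{Ba1}\\
f_t(v)\le Ct^{-\eta}e^{-|v|^{\lambda'}},\qquad
|f_t(w)-f_t(v)|\le Ct^{-\eta}e^{-|v|^{\lambda'}}|w-v|^\chi\quad(|w-v|\le1).\label{Ba2}
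\end{gather}
Here $p_0=\infty$, the numbers $p_1,p_2$ are finite and explicit,
$\chi=1-2/p_1$, and
\begin{equation}\label{eta}
\eta=\frac{2(\varphi(2)-1)}{\varphi(2)-2}
\Big(\frac{13(1+\alpha_*)(2+\nu)}{\nu}-1\Big),\qquad
\varphi(\alpha)=\frac{(1-\nu)(1+\gamma+\alpha)}{1+\nu(\gamma+\alpha)}-1,
\end{equation}
where $\alpha_*$ is the positive fixed point of $\varphi$. The condition
$\nu<\frac\gamma{4\gamma+9}$ means that $\varphi(2)>2$. These estimates concern
a bounded time interval $(0,T]$, as they must, since $f_t$ has mass one.

We write $|D^ju|=\max_{|\alpha|=j}|\partial^\alpha u|$. Our result is the
following.

\begin{theorem}\label{main}
\textbf{A}. For every $t>0$ the measure $f_t$ has a $C^\infty$ density. Let
$a=2+5/\nu$. For all $j\ge0$, $0<\lambda'<\lambda$ and $T>0$ there is a constant
$C$ such that
\begin{equation}\label{bound}
|D^jf_t(v)|\le C\,t^{-(j+2)a}\,e^{-|v|^{\lambda'}},\qquad 0<t\le T,\quad v\in\R^2.
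\end{equation}

\textbf{B}. If $f_0$ is not carried by a straight line, \eqref{bound} holds with
$a=1/\nu$.
\end{theorem}

The exponent in \textbf{B} is optimal when $f_0$ has an atom (Remark
\ref{sharp}). We make no such claim for the exponent in \textbf{A}.

\begin{corollary}\label{cor}
Let $0<\lambda'<\lambda$, $q\in\mathbb{N}$, $1\le p\le\infty$ and $T>0$. There is
a constant $C$ such that, for $0<t\le T$, $R>0$ and $|w-v|\le1$,
\begin{gather}
\|\Phi_{\lambda'}f_t\|_{q,p}\le Ct^{-(q+2)a},\qquad
f_t(\{|v|\ge R\})\le Ce^{-R^{\lambda'}},\label{c1}\\
f_t(v)\le Ct^{-2a}e^{-|v|^{\lambda'}},\qquad
|f_t(w)-f_t(v)|\le Ct^{-3a}e^{-|v|^{\lambda'}}|w-v|.\label{c2}
\end{gather}
In particular, all the assertions of Theorem 1.1, Corollary 1.2 and Theorem 1.3
of \cite{Ba} hold.
\end{corollary}

The proof in \cite{Ba} combines a stochastic representation of \eqref{B}, the
Malliavin calculus estimates of \cite{BF}, an abstract regularity criterion and
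an iteration on the mass of small balls. We use none of these, and we do not
reprove the abstract criterion.

Several other works are close to this question. In dimension three, Fournier
\cite{F} obtains Besov regularity for measure initial data. Morimoto, Wang and
Yang \cite{MWY} construct solutions which belong to the Schwartz class after any
prescribed positive time, using a support theorem of \cite{F} and the energy
method of \cite{AMUXY}. Their statement contains neither a rate in $t$ nor an
exponential weight. For classical solutions, Silvestre \cite{S} bounds $f$ by a
maximum principle under an entropy bound, and Gamba, Pavlovi\'c and Taskovi\'c
\cite{GPT} obtain pointwise bounds with exponential weights.
Fern\'andez-Real, Ros-Oton and Weidner \cite{FRW} replace the entropy bound by a
lower bound on the covariance matrix of $f$. They interpolate between the moments
of $f$ and a H\"older estimate of De Giorgi type due to Imbert and Silvestre.

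Here is the idea of our proof. In the plane, the collision operator compares the
value of a function at $v$ with its values on the line through $v$ perpendicular
to $v-w$, and averages over $w$ with weight $f_t(w)$. If $f_t$ is close to a
singular measure, these lines may see only a small part of the plane. This
obstructs a direct maximum principle for $f_t$, but not for $\nabla f_t$. Suppose
that $|\nabla f_t|$ attains its maximum $\ell^3$ at $v$. Since the mass is one,
$f_t\le C\ell^2$. Hence $\nabla f_t$ must change within a distance of order
$1/\ell$ along any line which is transverse to the level curve at $v$, and a
lower bound on the covariance matrix provides enough such lines. This produces a
damping of order $\ell^{3+\nu}$, while all the other terms are of order $\ell^3$.
Higher derivatives are treated in the same way, and no induction is needed.

The mechanism just described adapts the nonlinear maximum principle of Constantin
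and Vicol \cite[Section 2]{CV}. The splitting \eqref{q} of the collision operator
is the planar form of the one used in \cite{S}, and it rests on the change of
variables of \cite{ADVW}. The use of the covariance matrix and of interpolation
with moments goes back to \cite{FRW}. A coercivity which degenerates as $t\to0$
was used for Maxwell molecules by Morimoto and Yang \cite{MY}. What is specific
to this note is the application of the maximum principle directly to the
derivatives of highest order, which makes a prior $L^\infty$, entropy or H\"older
estimate unnecessary.

Section 2 introduces a regularized equation and contains two elementary lemmas.
Section 3 contains the proofs of the results stated above. The routine
construction of the regularized solutions is carried out in the Appendix.

\section{Preliminary results}

We fix $T>0$. Constants $c,C>0$ may depend on $b,\gamma,\nu,f_0,T,\lambda'$ and
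on the orders of the derivatives and moments involved. Unless stated otherwise,
they depend on nothing else, and in particular not on $\eps$.

For $\eps\in(0,1]$ we replace $|z|^\gamma$ by
\[
\Psi(z)=\frac{(\eps+|z|^2)^{\gamma/2}}{1+\eps|z|^2},\qquad\text{and we put}\qquad
\Psi_s(z)=(1+s^2)\,\Psi((1+is)z),\quad|s|\le1 .
\]
Directly from these formulas,
\begin{equation}\label{psi1}
|z|\jb{z}^{-3}\le\Psi(z)\le\jb{z},\qquad\Psi\le\Psi_s\le3\Psi .
\end{equation}
Each derivative of a power of $r+|z|^2$ costs a factor $C/|z|$, uniformly in
$r>0$. This applies to $\Psi_s$ and to $\partial_s\Psi_s$, so for $n\ge0$
\begin{equation}\label{psi2}
|D^n\Psi_s(z)|\le C|z|^{-n}\Psi(z),\qquad
|D^n(\Psi_s-\Psi)(z)|\le C|s|\,|z|^{-n}\Psi(z).
\end{equation}

The regularized collision operator $Q$ is defined by
\[
\int\psi\,Q(h,u)\,dv=\iiint\Psi(v-w)b(\theta)[\psi(v')-\psi(v)]\,u(v)h(w)\,
d\theta\,dv\,dw .
\]
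Put $s=-\tan(\theta/2)\in[-1,1]$. Since $v'-w=\frac12(1+e^{i\theta})(v-w)$, we
have $v-w=(1+is)(v'-w)$ and $dv=(1+s^2)\,dv'$. Let $\beta(s)ds$ be the image of
$b(\theta)d\theta$. Then $\beta(s)$ is comparable to $|s|^{-1-\nu}$, and
$\int|s|\beta(s)ds<\infty$. Take $v'$ as integration variable in the term
containing $\psi(v')$, first for $|s|>s_0$, and then let $s_0\to0$. This gives
\begin{equation}\label{Q}
Q(h,u)(v)=\int h(v-z)\,q_u(v,z)\,dz,
\end{equation}
where
\begin{align}
q_u(v,z)&=\int_{-1}^1\big[\Psi_s(z)u(v+isz)-\Psi(z)u(v)\big]\beta(s)\,ds\notag\\
&=S(z)u(v)+\int_{-1}^1\Psi_s(z)\big[u(v+isz)-u(v)\big]\beta(s)\,ds\label{q}
\end{align}
and $S=\int_{-1}^1(\Psi_s-\Psi)\beta(s)\,ds$. By \eqref{psi2},
\begin{equation}\label{S}
|D^nS(z)|\le C|z|^{-n}\Psi(z),\qquad n\ge0.
\end{equation}
Formula \eqref{Q} also shows that
$\partial Q(h,u)=Q(\partial h,u)+Q(h,\partial u)$.

The following proposition is proved in the Appendix. We denote the Schwartz space
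by $\mathcal S$.

\begin{proposition}\label{approx}
For each $\eps\in(0,1]$ the equation
\begin{equation}\label{reg}
\partial_tg=\eps\Delta g+Q(g,g),\qquad g_0=e^{\eps\Delta}f_0,
\end{equation}
has a solution $g=g^\eps\in C^1([0,\infty);\mathcal S)$ such that each $g_t$ is a
probability density. For every $N$,
\begin{equation}\label{mom}
\sup_{\eps\le1}\ \sup_{t\le T}\int\jb{v}^Ng^\eps_t(v)\,dv<\infty .
\end{equation}
Along some sequence $\eps\to0$, $g^\eps_t$ converges weakly to $f_t$ for all $t$.
\end{proposition}

Exchanging $v$ and $w$ exchanges $v'$ and $w'$. So a nonnegative solution of
\eqref{reg} satisfies
\begin{multline}\label{sym}
\frac d{dt}\int\psi g_t=\eps\int g_t\Delta\psi\\
+\frac12\iiint\Psi(v-w)b(\theta)\big[\psi(v')+\psi(w')-\psi(v)-\psi(w)\big]
g_t(v)g_t(w)\,d\theta\,dv\,dw .
\end{multline}
In particular its mass and momentum are constant, and
$\frac d{dt}\int|v|^2g_t=4\eps$.

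Our first lemma says that $g_t$ is not concentrated near a line. We put $m=0$ if
$f_0$ is not carried by a line, and $m=2$ otherwise.

\begin{lemma}\label{line}
There is $c_0>0$ such that, for all $t\in(0,T]$, $v\in\R^2$ and $|\xi|=1$,
\[
\int|\xi\cdot(v-w)|\,g_t(w)\,dw\ge c_0t^m .
\]
\end{lemma}

\noindent\textbf{Proof}. Let $Z$ be the difference of two independent random
variables with density $g_t$. Put $X=\xi\cdot Z$, $Y=\xi\cdot iZ$ and
$y(t)=E(X^2)$. From \eqref{sym} with $\psi(v)=(\xi\cdot v)^2$ we get
\[
y'=4\eps+\frac12E\Big(\Psi(Z)\int\big[(X\cos\theta+Y\sin\theta)^2-X^2\big]
b(\theta)\,d\theta\Big).
\]
The bracket equals $(|Z|^2-2X^2)\sin^2\theta+XY\sin2\theta$, which is at least
$|Z|^2\sin^2\theta-4|\theta||X||Z|$. By Schwarz's inequality and \eqref{mom},
\[
y'\ge c\,E(\Psi(Z)|Z|^2)-C\sqrt y .
\]
The total variance of $g_t$ is at least that of $f_0$, which is positive. Hence,
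by \eqref{psi1} and \eqref{mom},
\[
c\le(E|Z|^2)^2\le E(\Psi(Z)|Z|^2)\,E(|Z|^2/\Psi(Z))\le C\,E(\Psi(Z)|Z|^2).
\]
So there are $c_1,c_2>0$ such that $y'\ge c_1$ whenever $y\le c_2$. It follows
that $y(t)\ge\min(y(0)+c_1t,c_2)$. If $f_0$ is not carried by a line, then
$y(0)\ge c$ uniformly in $\xi$. In both cases $y(t)^2\ge ct^m$. Finally, by
Schwarz's inequality and the triangle inequality,
\[
y^2\le E|X|^3\,E|X|\le C\,E|X|\le2C\int|\xi\cdot(v-w)|\,g_t(w)\,dw.\qquad\square
\]

The second lemma is a local form of a classical interpolation inequality.

\begin{lemma}\label{interp}
Let $k\ge1$, $u\in C^k(\R^2)$, $x\in\R^2$, $\ell,A\ge1$ and $0<\delta\le1$.
Suppose that
\[
\|D^ku\|_\infty\le\ell^{k+2}\qquad\text{and}\qquad\int_{B(x,1)}|u|\le A\delta^{k+2}.
\]
Then $|D^ju(x)|\le C_kA\,\delta\,\ell^{j+2}$ for $0\le j<k$.
\end{lemma}

\noindent\textbf{Proof}. Let $r=\delta/\ell\le1$, and let $\Pi$ be the Taylor
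polynomial of $u$ at $x$ of degree $k-1$. On $B(x,r)$ we have
$|u-\Pi|\le Cr^k\ell^{k+2}$, so $\int_{B(x,r)}|\Pi|\le CA\delta^{k+2}$. All norms
on the polynomials of degree less than $k$ are equivalent. After scaling, this gives
\[
|D^ju(x)|=|D^j\Pi(x)|\le Cr^{-j-2}\int_{B(x,r)}|\Pi|
\le CA\,\delta^{k-j}\ell^{j+2}.\qquad\square
\]

\section{Proof of Theorem \ref{main}}

We fix $k\ge1$ and put
\begin{equation}\label{aN}
a=m+\frac{2m+1}{\nu},\qquad N=\frac5\nu .
\end{equation}
Thus $a=2+5/\nu$ if $m=2$, and $a=1/\nu$ if $m=0$. We first estimate the terms of
lower order in the equation for the derivatives of order $k$.

\begin{lemma}\label{low}
Let $t\le T$ and $g=g^\eps_t$. Suppose that $\|D^kg\|_\infty\le\ell^{k+2}$ for
some $\ell\ge1$. Then, with $C$ independent of $\ell$,
\begin{align}
|D^jg(v)|&\le C\ell^{j+2}\jb{v}^{-N}&&(0\le j<k),\label{decay}\\
|\partial^\alpha Q(g,g)(v)-Q(g,\partial^\alpha g)(v)|&\le C\ell^{k+2}\jb{v}
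&&(|\alpha|=k).\label{comm}
\end{align}
\end{lemma}

\noindent\textbf{Proof}. By \eqref{mom}, Lemma \ref{interp} applies at $v$ with
$\delta=\jb{v}^{-N}$ and $A=C$. This gives \eqref{decay}.

By Leibniz's rule, the difference in \eqref{comm} is a linear combination of the
terms $Q(\partial^\mu g,u)(v)$, where $u=\partial^{\alpha-\mu}g$ and
$j=|\mu|\ge1$. Put $U=\ell^{k-j+2}$. Then $\|D^nu\|_\infty\le CU\ell^n$ for
$0\le n\le j$, and so
\[
|u(v+isz)-u(v)|\le CU\ell|s||z|,\qquad
|D_z^n[u(v+isz)]|\le CU\ell^n|s|\quad(1\le n\le j).
\]
Inserting these bounds, \eqref{psi2} and \eqref{S} in \eqref{q}, we obtain
\begin{align*}
|q_u(v,z)|&\le CU\Psi(z)&&\text{for }|z|\le2/\ell,\\
|D^n_zq_u(v,z)|&\le CU\ell^n\Psi(z)&&\text{for }|z|\ge1/\ell\text{ and }1\le n\le j.
\end{align*}
Let $\zeta$ be a smooth function equal to $1$ on $\{|z|\le1\}$ and to $0$ on
$\{|z|\ge2\}$. We integrate by parts away from $z=0$:
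\begin{multline*}
Q(\partial^\mu g,u)(v)=\int(\partial^\mu g)(v-z)\,\zeta(\ell z)\,q_u(v,z)\,dz\\
+\int g(v-z)\,\partial_z^\mu\big[(1-\zeta(\ell z))\,q_u(v,z)\big]\,dz .
\end{multline*}
The first integral is taken over a set of area $C\ell^{-2}$, so it is bounded by
$C\ell^{-2}\ell^{j+2}U$. The second one is bounded by
$CU\ell^j\int g(v-z)\Psi(z)dz\le CU\ell^j\jb{v}$. Since $U\ell^j=\ell^{k+2}$,
this proves \eqref{comm}. $\square$

\medskip
We come to the main estimate.

\begin{proposition}\label{key}
There is $K\ge T^a$, independent of $\eps$, such that
\[
\|D^kg^\eps_t\|_\infty\le(Kt^{-a})^{k+2},\qquad0<t\le T .
\]
\end{proposition}

\noindent\textbf{Proof}. In this proof $c$ and $C$ do not depend on $K$. The
function
\[
t\mapsto\max_{|\mu|=k-1}\ \sup_{x}|\nabla\partial^\mu g_t(x)|
\]
is continuous on $[0,T]$, so it is smaller than $(Kt^{-a})^{k+2}$ for $t$ close
to $0$. Suppose that it reaches this barrier in $(0,T]$, and let $t$ be the first
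time at which it does. We will obtain a contradiction if $K$ is large. Put
\[
\ell=Kt^{-a}\ge1,\qquad M=\ell^{k+2}.
\]
Choose $\mu$ and $v$ at which the maximum is attained, and write
$\phi=\partial^\mu g$ and $P=\nabla\phi$. At time $t$ we have $|P|\le M$
everywhere and $P(v)=M\xi$ for some unit vector $\xi$. Moreover Lemma \ref{low}
applies. From now on all functions are taken at time $t$.

\medskip
\textbf{Step 1}. \emph{The equation at the maximum.} The function $u=\xi\cdot P$
touches the barrier from below at $(t,v)$. Hence
\begin{equation}\label{touch}
\partial_tu(v)\ge-\frac{(k+2)a}{t}\,M,\qquad\Delta u(v)\le0 .
\end{equation}
Since $|P|\le M$, for every $x$ we have
\[
|P(x)-P(v)|^2\le2M^2-2Mu(x)=2M\big(u(v)-u(x)\big).
\]
We use this in \eqref{q}, together with \eqref{psi1} and \eqref{S}, and we find
\[
Q(g,u)(v)\le CM\jb{v}-\frac{c\,\mathcal D}{M},
\]
where
\[
\mathcal D=\int_{\R^2}\int_0^1g(v-z)\Psi(z)\,|P(v+isz)-P(v)|^2\,
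\frac{ds}{s^{1+\nu}}\,dz .
\]
Now differentiate \eqref{reg}. By \eqref{comm} and $\Delta u(v)\le0$,
\begin{equation}\label{upper}
\partial_tu(v)\le CM\jb{v}-\frac{c\,\mathcal D}{M}.
\end{equation}

\textbf{Step 2}. \emph{A lower bound for $\mathcal D$.} Let $0<\sigma\le1$. From
$\phi(v+i\sigma z)-\phi(v)=\int_0^\sigma P(v+isz)\cdot iz\,ds$ we get
\begin{equation}\label{ftc}
\sigma M|\xi\cdot iz|\le|\phi(v+i\sigma z)|+|\phi(v)|
+|z|\int_0^\sigma|P(v+isz)-P(v)|\,ds .
\end{equation}
We integrate this inequality against $g(v-z)dz$.

By Lemma \ref{line}, applied to the unit vector $-i\xi$, the left hand side gives
at least $c_0t^m\sigma M$.

With $w=v-z$ we have $v+i\sigma z=(1+i\sigma)v-i\sigma w$, so that
$|v|\le|v+i\sigma z|+|w|$. Hence
$\jb{v+i\sigma z}^{-N}\le C\jb{v}^{-N}\jb{w}^N$. By \eqref{decay} and
\eqref{mom}, the two terms containing $\phi$ give at most
$C_1\ell^{k+1}\jb{v}^{-N}$, for some constant $C_1$.

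By Schwarz's inequality and \eqref{psi1}, the last term gives at most
\[
\mathcal D^{1/2}\Big(\int g(v-z)\frac{|z|^2}{\Psi(z)}\,dz
\int_0^\sigma s^{1+\nu}ds\Big)^{1/2}
\le C\jb{v}^2\sigma^{1+\nu/2}\mathcal D^{1/2}.
\]
We have thus shown that
\begin{equation}\label{three}
c_0t^m\sigma M\le C_1\ell^{k+1}\jb{v}^{-N}
+C\jb{v}^2\sigma^{1+\nu/2}\mathcal D^{1/2}.
\end{equation}
Choose
\[
\sigma=\frac{2C_1}{c_0\,t^m\,\ell\,\jb{v}^N}.
\]
Since $t^m\ell\ge KT^{m-a}$, we have $\sigma\le1$ if $K$ is large. With this
choice the first term on the right of \eqref{three} is one half of the left hand
side. Therefore
\begin{equation}\label{lower}
\mathcal D\ge cM^2t^{2m}\sigma^{-\nu}\jb{v}^{-4}
\ge cM^2\,t^{m(2+\nu)}\ell^\nu\jb{v}^{N\nu-4}=cM^2\,\frac{K^\nu}{t}\,\jb{v},
\end{equation}
where the last equality follows from \eqref{aN}.

\medskip
\textbf{Step 3}. \emph{Conclusion.} Combine \eqref{touch}, \eqref{upper} and
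\eqref{lower}, and multiply by $t/M$. We obtain
\[
-(k+2)a\le\jb{v}\,(CT-cK^\nu).
\]
This is false as soon as $cK^\nu>CT+(k+2)a$. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}}. Fix $t\in(0,T]$. By Proposition
\ref{key} and \eqref{decay}, the derivatives of $g^\eps_t$ of each order are
bounded uniformly in $\eps$. By Ascoli's theorem, the weak limit $f_t$ has a
$C^\infty$ density, and $\|D^kf_t\|_\infty\le(Kt^{-a})^{k+2}$ for each $k\ge1$,
with $K=K(k)$.

Let $j\ge0$, $k=j+1$ and $\lambda'<\lambda''<\lambda$. By (E),
\[
\int_{B(v,1)}f_t\le C\exp\big(-(|v|-1)_+^{\lambda''}\big)
\le Ce^{-(k+2)|v|^{\lambda'}} .
\]
Lemma \ref{interp} with $\delta=e^{-|v|^{\lambda'}}$ and $\ell=Kt^{-a}$ now gives
\eqref{bound}. The case $m=0$ is \textbf{B}. Since $1/\nu<2+5/\nu$, the two
cases together give \textbf{A}. $\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}}. Take
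$\lambda'<\lambda''<\lambda$ and use \eqref{bound} with $\lambda''$. Each
derivative of $\Phi_{\lambda'}$ is bounded by a polynomial times
$e^{|v|^{\lambda'}}$, so Leibniz's rule gives the first estimate in \eqref{c1}.
The second one is Markov's inequality applied to (E). The estimates \eqref{c2}
follow from \eqref{bound} with $j=0$ and $j=1$, because
$e^{-|x|^{\lambda''}}\le Ce^{-|v|^{\lambda'}}$ when $|x-v|\le1$.

The qualitative assertions of \cite{Ba} and its tail estimate are contained in
\eqref{c1} and \eqref{c2}. It remains to compare the exponents with those in
\eqref{Ba1} and \eqref{Ba2}. There $\varphi(2)>2$ and $\alpha_*>0$, so
\eqref{eta} gives
\[
\eta>2\Big(\frac{13(2+\nu)}\nu-1\Big)=24+\frac{52}\nu>8+\frac{20}\nu\ge4a .
\]
Hence $t^{-(q+2)a}\le Ct^{-\eta}$ on $(0,T]$ for $q\le2$. Finally
$|w-v|\le|w-v|^\chi$ for $|w-v|\le1$. $\square$

\begin{remark}\label{sharp}\upshape
Suppose that $f_0(\{v_0\})=\pi_0>0$, and take $\psi(v)=(1-|v-v_0|/r)_+$ in
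\eqref{weak}. Since
\[
\int b(\theta)\min(1,|\theta||v-w|/r)\,d\theta\le Cr^{-\nu}|v-w|^\nu
\]
and $\gamma+\nu<2$, we get $\int\psi\,df_t\ge\pi_0-Ctr^{-\nu}$. The choice
$r^\nu=2Ct/\pi_0$ yields $\|f_t\|_\infty\ge ct^{-2/\nu}$. By Lemma \ref{interp}
with $A=\delta=1$, we then have $\|D^jf_t\|_\infty\ge ct^{-(j+2)/\nu}$ for every
$j$ and all small $t$. So the exponent in Theorem \ref{main}.\textbf{B} cannot be
lowered.
\end{remark}

\section{Appendix: The regularized equation}

We prove Proposition \ref{approx}. In Steps 1 and 2 the constants may depend on
$\eps$. Fix an integer $n\ge5$, and let $E_j$ be the Banach space with norm
\[
\|u\|_{E_j}=\sum_{|\alpha|\le j}\int\jb{v}^{2n}|\partial^\alpha u|\,dv .
\]
Note that $g_0\in\mathcal S$, and that the moments of $g_0$ are bounded uniformly
in $\eps$.

\medskip
\textbf{Step 1}. \emph{Local existence.} We first check that, for $j\ge1$,
\begin{equation}\label{bil}
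\|Q(h,u)\|_{E_{j-1}}\le C\|h\|_{E_0}\|u\|_{E_j}.
\end{equation}
Fix $w$, and put $x=w+(1+is)(v-w)$ and $G_s(v)=(1+s^2)\Psi(x-w)u(x)$. Then
$q_u(v,v-w)=\int(G_s(v)-G_0(v))\beta(s)ds$. We have
$\partial_sx=i(x-w)/(1+is)$, and the functions $\Psi(z)$ and $z\Psi(z)$ are
bounded together with all their derivatives. So $\partial_sG_s(v)$ is the value
at $x$ of a first order differential operator applied to $u$. The coefficients of
this operator and their derivatives are bounded uniformly in $s$ and $w$. The map
$v\mapsto x$ is a similarity with ratio in $[1,\sqrt2]$, and
$\jb{v}\le C\jb{x}\jb{w}$. Hence
$\|G_s-G_0\|_{E_{j-1}}\le C|s|\jb{w}^{2n}\|u\|_{E_j}$, and \eqref{bil} follows by
integration.

The heat semigroup $e^{\eps t\Delta}$ is strongly continuous on $E_n$. It maps
$E_{n-1}$ into $E_n$ with norm at most $Ct^{-1/2}$ for $t\le T$. By \eqref{bil},
the map $g\mapsto Q(|g|,g)$ is Lipschitz from bounded subsets of $E_n$ into
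$E_{n-1}$. The contraction principle, applied to Duhamel's formula, gives a
unique maximal solution $g\in C([0,T_*);E_n)$ of
\[
\partial_tg=\eps\Delta g+Q(|g|,g)
\]
starting from $g_0$. It satisfies
\[
\|g_t\|_{E_n}\le C+C\int_0^t(t-\tau)^{-1/2}\|g_\tau\|_{E_0}\|g_\tau\|_{E_n}\,d\tau .
\]
By Gronwall's lemma, $T_*$ can be finite only if $\|g_t\|_{E_0}$ is unbounded on
$[0,T_*)$. The equation shows that $g\in C^1([0,T_*);E_{n-2})$. Since $E_3$
embeds in the continuous functions vanishing at infinity, $g$ is a classical
solution.

\medskip
\textbf{Step 2}. \emph{Positivity.} Let $T'<T_*$. The function $S$ is bounded, so
we may choose $A>\sup|S*|g_t||$, the supremum being taken over
$[0,T']\times\R^2$. Suppose that $e^{-At}g_t(v)$ takes a negative value on this
set. Then it has a negative minimum, at a point where $t>0$. At that point
$\partial_tg\le Ag$ and $\Delta g\ge0$. On the other hand, by \eqref{q},
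\[
\partial_tg\ge Q(|g|,g)\ge(S*|g|)\,g>Ag .
\]
This is a contradiction. So $g\ge0$, and $g$ solves \eqref{reg} and \eqref{sym}.

\medskip
\textbf{Step 3}. \emph{Moments.} This is Povzner's classical argument. We have
$v'=\frac12(1+e^{i\theta})v+\frac12(1-e^{i\theta})w$, and so
\[
\jb{v'}^2\le\cos^2(\theta/2)\jb{v}^2+\sin^2(\theta/2)\jb{w}^2+|\theta||v||w| .
\]
The same inequality holds for $w'$ with $v$ and $w$ exchanged. We raise both to
the power $n$, use the convexity of $r\mapsto r^n$, and add:
\[
\jb{v'}^{2n}+\jb{w'}^{2n}-\jb{v}^{2n}-\jb{w}^{2n}
\le C|\theta|\jb{v}\jb{w}(\jb{v}+\jb{w})^{2n-2}.
\]
Since $\Psi(v-w)\le\jb{v}+\jb{w}$, formula \eqref{sym} gives
\[
\frac d{dt}\int\jb{v}^{2n}g_t\le C\Big(1+\int\jb{v}g_t\Big)\int\jb{v}^{2n}g_t ,
\]
with $C$ independent of $\eps$. The energy grows at rate $4\eps\le4$, so
$\int\jb{v}g_t$ is bounded on bounded time intervals. Hence the same is true of
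$\|g_t\|_{E_0}$, uniformly in $\eps$. This proves that $T_*=\infty$ and that
\eqref{mom} holds. By uniqueness, $g$ does not depend on $n$. Therefore
$g\in C^1([0,\infty);\mathcal S)$.

\medskip
\textbf{Step 4}. \emph{Convergence.} For a Lipschitz function $\psi$, the
integral $\int b(\theta)[\psi(v')-\psi(v)]d\theta$ is continuous in $(v,w)$ and
bounded by $C\|\nabla\psi\|_\infty|v-w|$. Let $\psi\in C_c^\infty$. By
\eqref{sym} and \eqref{mom}, the functions $t\mapsto\int\psi g^\eps_t$ are
Lipschitz on $[0,T]$ uniformly in $\eps$, and the measures $g^\eps_t$ are tight.
By a diagonal argument, there is a sequence $\eps\to0$ along which $g^\eps_t$
converges weakly for every $t\ge0$. The limit $\tilde f_t$ is weakly continuous
in $t$, it satisfies the moment bounds \eqref{mom}, and $\tilde f_0=f_0$.

By \eqref{mom}, the momentum and the energy pass to the limit, so they are
constant for $\tilde f$. Moreover $\Psi(z)\to|z|^\gamma$ locally uniformly, and
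$\Psi(z)\le\jb{z}$. Using \eqref{mom} again, we may pass to the limit in the time
integrated form of \eqref{sym}. Thus $\tilde f$ satisfies the integrated form of
\eqref{weak} for $\psi\in C_c^\infty$. Every Lipschitz function is a pointwise
limit of such functions with bounded Lipschitz constants, so dominated
convergence extends this identity to all Lipschitz $\psi$. The right hand side of
\eqref{weak} is continuous in $t$, and hence $\tilde f$ is a weak solution. By
(U), $\tilde f=f$. $\square$

\end{document}
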